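# Weighted sums of iterated integrals of fractional Brownian motion for 1/4 < H ≤ 1/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aida and Naganuma proved moment bounds and a functional limit theorem for weighted sums of second-order iterated integrals of fractional Brownian motion with $1/3<H\le 1/2$. Their weights may be anticipating and irregular in time. We extend both results to $1/4<H\le1/2$, to iterated integrals of every order, and to a larger class of weights. The threshold $1/4$ is sharp, and the number of derivatives required of the weights does not depend on the moment being estimated. As an application we find the asymptotic error distribution of the Wong–Zakai, implementable Milstein, Crank–Nicolson and modified Euler schemes for multidimensional rough differential equations in the same range of $H$.

## 1. Introduction

### 1.1 Setting

Let $B$ be a $d$-dimensional fractional Brownian motion on $[0,1]$, realised on its canonical space. Throughout,
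$$\tfrac14<H\le\tfrac12,\qquad \varepsilon:=2H-\tfrac12\in(0,H].$$
We write $\|\cdot\|_p$ for the $L^p(\Omega)$ norm, $L^{\infty-}=\bigcap_{p<\infty}L^p$, and $t_i=i/n$.

**Integrators.** Let $\mathbf B$ be the geometric rough path obtained from piecewise linear approximations of $B$ [6, 11]. For a word $w$ in the letters $1,\dots,d$ and an interval $I$, let $X^w_I$ be the corresponding iterated integral over $I$. Thus $X^\alpha_I=B^\alpha_I$ is an increment. Put $X^w=X^w_{[0,1]}$.

For $\ell\ge2$, let $\mathcal Z_\ell$ be the linear span of the constants, the $X^w$ with $|w|\le\ell$, and the variables $\int_0^1B^\alpha_s\,ds$. By the shuffle identity it contains all products of iterated integrals of total order at most $\ell$.

Let $\mathcal Z^\circ_\ell$ consist of the elements of $\mathcal Z_\ell$ with no component in the Wiener chaoses of order $0$ and $1$. For example, $X^w-EX^w\in\mathcal Z_{|w|}^\circ$ when $|w|$ is even. For a functional $Z$ of $B$, put
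$$Z_{n,i}=Z\big(n^H(B_{(i-1+\cdot)/n}-B_{(i-1)/n})\big),\qquad 1\le i\le n.$$
In particular $(X^w)_{n,i}=n^{|w|H}X^w_{[t_{i-1},t_i]}$. We study the sums $\sum_iF_iZ_{n,i}$.

**Weights.** Let $\mathcal E$ be the space of $\mathbb R^d$-valued step functions on $[0,1]$. It is spanned by the functions $e^\alpha_I$, where $e^\alpha_I$ is $1_I$ times the $\alpha$th unit vector. Define $B(h)$ linearly by $B(e_I^\alpha)=B^\alpha_I$. Let $\mathcal H$ be the completion of $\mathcal E$ for $\langle g,h\rangle=E[B(g)B(h)]$, and let $\hat h(t)=E[B_tB(h)]$ be the Cameron–Martin path of $h$.

Let $\mathbb G^k$ be the set of $F\in L^{\infty-}$ such that $h\mapsto F(\cdot+\hat h)$ is a $C^k$ map from each finite-dimensional subspace of $\mathcal E$ into each $L^p$. Write $D^rF[h_1,\dots,h_r]$ for its derivatives at $0$, and set
$$[F]_{k,p}=\max_{0\le r\le k}\ \sup_{\alpha_j,I_j}\ \frac{\|D^rF[e^{\alpha_1}_{I_1},\dots,e^{\alpha_r}_{I_r}]\|_p}{|I_1|^{2H}\cdots|I_r|^{2H}}.$$
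Every process $(F_t)$ in the class $\mathcal J$ of Aida and Naganuma [1, Definition 2.1] satisfies $\sup_t[F_t]_{k,p}<\infty$ for all $k$ and $p$.

### 1.2 Previous results

Aida and Naganuma [1] take $1/3<H\le1/2$, $n=2^m$, $(F_t)\in\mathcal J$, and $Z=X^{\alpha\beta}$ or $Z=B_1^\alpha B_1^\beta$ with $\alpha\ne\beta$. They prove
$$\Big\|\sum_{a<i\le b}F_{t_{i-1}}Z_{n,i}\Big\|_p\le C_p\sqrt{b-a}.\tag{1}$$
For stochastically continuous $F$ they also prove a functional limit theorem for weighted Lévy areas in the Skorokhod space. They leave open the range $1/4<H\le1/3$ and the extension of (1) to higher iterated integrals. Their proof of (1) uses $2p$ derivatives of $F$, and they point to this smoothness requirement as a shortcoming.

Liu and Tindel [14, 15] and Liu, Selk and Tindel [13] treat weights that are controlled rough paths. Several of their bounds and limit theorems reach below $H=1/3$. These results rely on regularity of the weights in time, so they do not cover $\mathcal J$.

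For numerical schemes, Friz and Riedel [10] and Bayer, Friz, Riedel and Schoenmakers [3] obtained the rate $n^{-\varepsilon+\kappa}$, for any $\kappa>0$, for the Wong–Zakai and simplified third-order schemes when $H>1/4$. Error distributions for multidimensional rough equations were found for $H>1/3$ in [14] and [2]. Smaller values of $H$ have been treated for scalar equations; see Ueda [19]. I know of no error distribution for general multidimensional equations with $H\le1/3$.

### 1.3 New results

Put
$$k_0=\ell\left(1+\left\lceil\frac{\log(2H/\varepsilon)}{\log(1+1/\ell)}\right\rceil\right).$$

**Theorem 1 (moment inequality).** *Let $p\ge2$ be even. The constants below depend only on $H,d,\ell,p$ and $Z$.*

*(a) If $Z\in\mathcal Z^\circ_\ell$, then for all $n$ and all $F_1,\dots,F_n\in\mathbb G^{k_0}$,*
$$\Big\|\sum_{i=1}^nF_iZ_{n,i}\Big\|_p\le C\Big(\sum_i\|F_i\|_{2p}^2\Big)^{1/2}+Cn^{-\varepsilon/(\ell+1)}\Big(\sum_i[F_i]_{k_0,2p}^2\Big)^{1/2}.$$

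*(b) If $Z\in\mathcal Z_\ell$ is only centred, $F_i\in\mathbb G^{k_0\vee p}$ and $a_i=[F_i]_{k_0\vee p,2p}$, then*
$$\Big\|\sum_{i=1}^nF_iZ_{n,i}\Big\|_p\le C\Big(\sum_ia_i^2\Big)^{1/2}+Cn^{-H}\sum_ia_i.$$

Part (a) contains (1): take $F_i=0$ outside $(a,b]$. The order $k_0$ does not depend on $p$. In the setting of [1], ten derivatives suffice for all moments.

For $Z^1,\dots,Z^r\in\mathcal Z_\ell^\circ$, the covariance $c_{ab}(j-i)=E[Z^a_{n,i}Z^b_{n,j}]$ depends only on $j-i$, and it is summable by (4) below. The *associated Brownian motion* is a Brownian motion $W=(W^1,\dots,W^r)$, independent of $B$, with $E[W_1^aW_1^b]=\sum_{j\in\mathbb Z}c_{ab}(j)$.

Integrals against $W$ are Wiener integrals conditionally on $B$. *Stable* convergence means convergence in law jointly with any functional of $B$. Let $C^{0,\theta}$ be the closure of the smooth paths in the $\theta$-Hölder norm.

**Theorem 2 (limit theorem).** *Let $Z^1,\dots,Z^r\in\mathcal Z^\circ_\ell$, with associated Brownian motion $W$. Let $F^a_{n,i}\in\mathbb G^{k_0}$ be scalar or vector-valued weights such that:*

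- *$\sup_{n,i}[F^a_{n,i}]_{k_0,p}<\infty$ for all $p$;*
- *$F^a_{n,\lceil nt\rceil}\to F^a_t$ in measure on $(0,1]\times\Omega$.*

*Let $S^n$ be the piecewise linear process with $S^n_{t_j}=n^{-1/2}\sum_{i\le j}\sum_aF^a_{n,i}Z^a_{n,i}$. Then for every $\theta<1/2$, the $\theta$-Hölder norms of $S^n$ are bounded in every $L^p$, and*
$$S^n\longrightarrow\sum_a\int_0^\cdot F^a_s\,dW^a_s\qquad\text{stably in }C^{0,\theta}.$$

The limit theorem of [1] follows by taking $F_{n,i}=F_{t_{i-1}}$ and the integrators $\frac12B_1^\alpha B_1^\beta-X^{\alpha\beta}$.

Now let $V_0,\dots,V_d$ be $C_b^\infty$ vector fields on $\mathbb R^{d'}$, and consider
$$dY=V_0(Y)\,dt+\sum_{\alpha=1}^dV_\alpha(Y)\,d\mathbf B^\alpha.\tag{2}$$
Let $\Phi_t(x)$ be its flow and $J_t(x)=\partial_x\Phi_t(x)$. Call $\varphi(\Phi_t(x),J_t(x),J_t(x)^{-1})$ an *elementary process* if $\varphi$ is smooth and grows at most polynomially together with all its derivatives. As in [1], let $\mathcal I$ be the linear span of the elementary processes and of the iterated rough integrals
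$$\int_{0<s_1<\dots<s_l<t}a_1(s_1)\,dB^{\alpha_1}_{s_1}\cdots a_l(s_l)\,dB^{\alpha_l}_{s_l}.$$
Here the $a_j$ are elementary, $\alpha_j\in\{0,\dots,d\}$, and $B^0_t=t$.

**Theorem 3 (admissible weights).** *Let $F\in\mathcal I$. For all $k,p,R$ and every multi-index $\mu$, we have $\partial_x^\mu F_t(x)\in\mathbb G^k$ and*
$$\sup_{t\le1,\ |x|\le R}[\partial^\mu_xF_t(x)]_{k,p}<\infty.$$

Finally, consider a scheme $Y^n_0=x_0$, $Y^n_i=\Psi_n(Y^n_{i-1},B_{t_i}-B_{t_{i-1}})$ with $\Psi_n$ measurable. Put $V_{\alpha\beta}=(\partial V_\beta)V_\alpha$. In the formulas for schemes, repeated Greek indices are summed over $1,\dots,d$. Assume that, uniformly in $y,z,n$,
$$\begin{aligned}\Psi_n(y,z)={}&y+\tfrac1nV_0(y)+V_\alpha(y)z^\alpha+\tfrac12V_{\alpha\beta}(y)\big(\vartheta z^\alpha z^\beta+(1-\vartheta)\delta_{\alpha\beta}n^{-2H}\big)\\&+c_{\alpha\beta\gamma}(y)z^\alpha z^\beta z^\gamma+\tfrac1nc_\alpha(y)z^\alpha+O(|z|^4+n^{-2})\end{aligned}\tag{3}$$
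for some $\vartheta\in\mathbb R$ and some $c_{\alpha\beta\gamma},c_\alpha\in C_b^\infty$.

By Taylor's formula, (3) holds with $\vartheta=1$ for the Wong–Zakai scheme, the Crank–Nicolson scheme and the implementable Milstein scheme of [8]. It holds with $\vartheta=0$ for the modified Euler scheme of [12, 14].

**Theorem 4 (error distribution).** *Assume (3). Write $Y_t=\Phi_t(x_0)$ and $J_t=J_t(x_0)$. Let $W$ be the Brownian motion associated with*
$$Z^{\alpha\beta}=\tfrac12\big(\vartheta B^\alpha_1B^\beta_1+(1-\vartheta)\delta_{\alpha\beta}\big)-X^{\alpha\beta}\in\mathcal Z_2^\circ.$$
*Then, for all $p<\infty$ and $\kappa>0$,*
$$Y^n_j-Y_{t_j}=n^{-2H}J_{t_j}\sum_{i\le j}J_{t_i}^{-1}V_{\alpha\beta}(Y_{t_{i-1}})Z^{\alpha\beta}_{n,i}+R_j^n,\qquad\big\|\max_j|R^n_j|\big\|_p\le Cn^{-2\varepsilon+\kappa}.$$
*Consequently $\big\|\max_j|Y^n_j-Y_{t_j}|\big\|_p\le Cn^{-\varepsilon}$, and, stably in the Skorokhod space,*
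$$n^{2H-1/2}\big(Y^n_{\lfloor nt\rfloor}-Y_{\lfloor nt\rfloor/n}\big)\longrightarrow J_t\int_0^tJ_s^{-1}V_{\alpha\beta}(Y_s)\,dW_s^{\alpha\beta}.$$

In particular, no third-order terms are needed for convergence when $1/4<H\le1/3$. The introduction of the arXiv version of [14] remarks, without proof, that the modified Euler scheme diverges in general in this range. Theorem 4 shows that it converges for $C_b^\infty$ coefficients.

For $H>1/3$, the papers [2, 14] need less smoothness of the coefficients than we do. We have not tried to optimise this smoothness or the value of $k_0$.

### 1.4 Sharpness and method

For any $H\le1/2$ we have $E[B^\alpha_{t_i}(B^\alpha_{t_i}-B^\alpha_{t_{i-1}})]\ge\frac12n^{-2H}$. Hence $Z=B^1_1B^2_1$ and $F_i=B^1_{t_i}B^2_{t_i}$ give $E\sum_iF_iZ_{n,i}\ge\frac14n^{1-2H}$. So (1) fails for $H<1/4$. At $H=1/4$, Theorem 2 fails because weighted quadratic variations acquire an extra drift [18]. Similarly, $Z=B_1^1$ and $F_i=B^1_{t_i}$ show that the last term of Theorem 1(b) is needed when $H<1/2$.

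The use of Gaussian integration by parts follows [16, 1]. Two further steps replace the multidimensional Young integrals of [1].

1. We expand iterated integrals into products of dyadic increments. This yields one inequality for their kernels, valid at every order (Section 3).
2. In $E[S^p]$, where $S$ is the weighted sum, we integrate by parts in only one of the $p$ factors. Differentiating the other factors produces sums of the same kind as $S$. The result is a self-improving bound for the best constant (Section 4).

## 2. Preliminaries

We use standard facts about Wiener chaos from [17], including the equivalence of all $L^p$ norms on a finite sum of chaoses. The multiple integral of the symmetrisation of $f\in\mathcal H^{\otimes q}$ is written $\mathrm I_q(f)$. Let $\mathcal D_k$ be the set of dyadic subintervals of $[0,1]$ of length $2^{-k}$. The left and right halves of an interval $J$ are $J^-$ and $J^+$.

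For fixed $n$, define isometries $U_i:\mathcal H\to\mathcal H$ by $U_ie^\alpha_I=n^He^\alpha_{(i-1+I)/n}$. If $Z=\mathrm I_q(f)$, then $Z_{n,i}=\mathrm I_q(U_i^{\otimes q}f)$.

**Lemma 5.**

*(a) The path $\hat e^\alpha_I$ has total variation at most $3|I|^{2H}$. In particular $|\langle e^\alpha_I,e^\beta_J\rangle|\le3\delta_{\alpha\beta}|I|^{2H}$.*

*(b) There is an even function $\rho:\mathbb Z\to[0,1]$, independent of $n$, with $\bar\rho:=\sum_j\rho(j)<\infty$ and $\|U_i^*U_j\|\le\rho(i-j)$.*

*Proof.* (a) Let $I=[a,b]$. Up to an additive constant, the only nonzero component of $\hat e^\alpha_I$ is $\frac12(|t-a|^{2H}-|t-b|^{2H})$. This function is bounded in modulus by $\frac12|I|^{2H}$. It is monotone on each of $[0,a]$, $[a,b]$ and $[b,1]$.

(b) For $H=1/2$ the ranges of the $U_i$ are orthogonal, so let $H<1/2$. For $g\in\mathcal E$, extended by zero to $\mathbb R$,
$$\|g\|^2_{\mathcal H}=\frac{H(1-2H)}2\iint_{\mathbb R^2}|g(u)-g(v)|^2|u-v|^{2H-2}\,du\,dv.$$
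Indeed, both sides equal $|I|^{2H}$ for $g=e_I^\alpha$, and the general case follows by polarisation. Restricting the integral to $[0,1]\times[2,3]$ gives $\|g\|_{L^2}\le C\|g\|_{\mathcal H}$.

For $g,g'\in\mathcal E$ and $|i-j|\ge2$,
$$\langle U_ig,U_jg'\rangle=H(2H-1)\iint_{[0,1]^2}g(u)\cdot g'(v)\,|i-j+u-v|^{2H-2}\,du\,dv.$$
Thus $\|U_i^*U_j\|\le C(|i-j|-1)^{2H-2}$, which is summable. Also $\|U_i^*U_j\|\le1$ for all $i,j$. ∎

We record three consequences. First, expanding in chaoses gives, for centred $Z,Z'\in L^2$,
$$|E[Z_{n,i}Z'_{n,j}]|\le\rho(i-j)\|Z\|_2\|Z'\|_2.\tag{4}$$

Second, by Young's convolution inequality, the operator
$$T:\ell^2(\{1,\dots,n\};\mathcal H)\to\mathcal H,\qquad T(g_i)=\sum_iU_ig_i,$$
has norm at most $\bar\rho^{1/2}$.

Third, taking $n=2^k$, the map $\ell^2(\mathcal D_k)\to\mathcal H$, $(c_I)\mapsto\sum_Ic_Ie_I^\alpha$, has norm at most $\bar\rho^{1/2}2^{-Hk}$. Let $\psi$ be a Hilbert–Schmidt operator from $\mathcal H^{\otimes b}$ to a Hilbert space. Composing $\psi$ with a tensor product of these maps gives
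$$\sum_{I_1\in\mathcal D_{k_1},\dots,I_b\in\mathcal D_{k_b}}\big\|\psi(e^{\alpha_1}_{I_1}\otimes\dots\otimes e^{\alpha_b}_{I_b})\big\|^2\le\bar\rho^{\,b}\,2^{-2H(k_1+\dots+k_b)}\|\psi\|_{HS}^2.\tag{5}$$

**Calculus in $\mathbb G^k$.** By the Cameron–Martin theorem, translation by $\hat h$ maps $L^{2p}$ to $L^p$, with norm locally bounded in $h$, and it is strongly continuous in $h$. This has the following consequences.

- If $F\in\mathbb G^k$, then $D^rF[h_1,\dots,h_r]\in\mathbb G^{k-r}$, and its derivatives are the higher derivatives of $F$.
- By approximation with cylindrical functionals, $\mathbb G^k$ contains the Malliavin space $\bigcap_p\mathbb D^{k,p}$, and the two notions of derivative agree there.

By Hölder's inequality, $\mathbb G^k$ is an algebra, the Leibniz rule holds, and $[FG]_{k,p}\le2^k[F]_{k,2p}[G]_{k,2p}$. Differentiating $E[F(\cdot+\hat h)]=E[Fe^{B(h)-\|h\|^2/2}]$ at $h=0$ gives
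$$E[F\,\mathrm I_q(h_1\otimes\dots\otimes h_q)]=E\big[D^qF[h_1,\dots,h_q]\big],\qquad F\in\mathbb G^q,\ h_x\in\mathcal E.\tag{6}$$

We also use Wick's formula, in which $\pi$ runs over all collections of disjoint pairs in $\{1,\dots,\ell\}$:
$$\prod_{x=1}^\ell B(h_x)=\sum_\pi\prod_{\{x,y\}\in\pi}\langle h_x,h_y\rangle\ \mathrm I_{\ell-2|\pi|}\Big(\bigotimes_{x\text{ unpaired}}h_x\Big).\tag{7}$$

## 3. The kernels of iterated integrals

**Definition.** A tensor $f\in\mathcal E^{\otimes q}$ is *$L$-regular* if it has a finite representation
$$f=\sum_\lambda c_\lambda\,e_{\lambda,1}\otimes\dots\otimes e_{\lambda,q},\qquad e_{\lambda,x}=e^{\alpha_{\lambda,x}}_{I_{\lambda,x}},$$
with the following property. For every $A\subset\{1,\dots,q\}$ and every Hilbert–Schmidt operator $\psi$ from $\mathcal H^{\otimes(q-|A|)}$ to a Hilbert space,
$$\sum_\lambda|c_\lambda|\prod_{x\in A}|I_{\lambda,x}|^{2H}\,\Big\|\psi\Big(\bigotimes_{x\notin A}e_{\lambda,x}\Big)\Big\|\le L\|\psi\|_{HS}.\tag{8}$$
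Here $\mathcal H^{\otimes0}=\mathbb R$. Taking $A=\emptyset$ and $\psi$ a linear functional shows that $\|f\|\le L$.

**Proposition 6.** *Let $Z\in\mathcal Z_\ell$ and $1\le q\le\ell$. The $q$th chaos component of $Z$ has the form $\sum_\nu\mathrm I_q(f_\nu)$, where $f_\nu$ is $L_\nu$-regular and $\sum_\nu L_\nu<\infty$. The components of order greater than $\ell$ vanish.*

The proof uses the following building blocks. A *block* of degree $\ell$, with $m\ge0$ scales $k_1,\dots,k_m$, is a sum
$$P=\sum_{\lambda\in\Lambda}\ \prod_{x=1}^\ell B^{\alpha_x}_{I_x(\lambda)},\qquad\Lambda\subset\mathcal D_{k_1}\times\dots\times\mathcal D_{k_m},$$
with the three properties below. When $m=0$, $\Lambda$ is a single point.

1. Each $I_x(\lambda)$ is a dyadic interval. Its length and the letter $\alpha_x$ do not depend on $\lambda$.
2. There are disjoint sets $G_1,\dots,G_m\subset\{1,\dots,\ell\}$ such that, for each $x\in G_j$, either $I_x(\lambda)=\lambda_j^-$ for all $\lambda$, or $I_x(\lambda)=\lambda_j^+$ for all $\lambda$.
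3. Each $G_j$ has at least three elements, or has two elements carrying different letters.

The *cost* of the block is $\operatorname{cost}(P)=2^{-\varepsilon(k_1+\dots+k_m)}$.

**Lemma 7.** *A block of degree $\ell$ is a sum of at most $C$ multiple integrals of order at most $\ell$, each with a $C\operatorname{cost}(P)$-regular kernel. Here $C=C(H,\ell)$. In particular $\|P\|_p\le C_p\operatorname{cost}(P)$.*

*Proof.* Write $e_x(\lambda)=e^{\alpha_x}_{I_x(\lambda)}$. Apply (7) to each product and fix $\pi$. We may assume that $\pi$ pairs only equal letters, since otherwise its term vanishes. Split the unpaired positions into two sets $A$ and $A'$, and let $\|\psi\|_{HS}=1$. We must prove
$$\sum_{\lambda\in\Lambda}\ \prod_{\{x,y\}\in\pi}|\langle e_x(\lambda),e_y(\lambda)\rangle|\ \prod_{x\in A}|I_x(\lambda)|^{2H}\ \Big\|\psi\Big(\bigotimes_{x\in A'}e_x(\lambda)\Big)\Big\|\le C\operatorname{cost}(P).\tag{9}$$

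Divide the positions into *parts*: the pairs of $\pi$, the singletons of $A$, and the set $A'$. The summand in (9) has one factor for each part $Q$. Put $s(Q)=\{j:G_j\cap Q\ne\emptyset\}$.

We claim that the factor of $Q$ is bounded by a function $g_Q$ of the variables $(\lambda_j)_{j\in s(Q)}$ alone, and that the $\ell^2$ norms over these variables satisfy
$$\|g_Q\|_{\ell^2}\le C\prod_{j\in s(Q)}2^{-\varepsilon k_j/2}\quad(Q\ne A'),\qquad\|g_{A'}\|_{\ell^2}\le C\prod_j2^{-Hk_j|G_j\cap A'|}.\tag{10}$$

For $Q\ne A'$ there are three cases.

- If $s(Q)=\emptyset$, take $g_Q=1$.
- If $s(Q)=\{j\}$, Lemma 5(a) lets us take the constant function $3\cdot2^{-2Hk_j}$. Its norm on $\mathcal D_{k_j}$ is $3\cdot2^{-\varepsilon k_j}$.
- If $s(Q)=\{j,j'\}$ with $j\ne j'$ and $k_j\ge k_{j'}$, the factor is the absolute covariance of the increments over a half of $\lambda_j$ and a half of $\lambda_{j'}$. Take $g_Q$ to be this factor. Summing first over $\lambda_j$ by (5) gives
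$$\|g_Q\|_{\ell^2}^2\le\bar\rho\,2^{-2Hk_j}\,2^{k_{j'}}\,2^{-2Hk_{j'}}\le\bar\rho\,2^{-\varepsilon(k_j+k_{j'})}.$$

For $Q=A'$, define
$$g_{A'}^2=\sum\Big\|\psi\Big(\bigotimes_{x\in A'}e^{\alpha_x}_{I_x}\Big)\Big\|^2.$$
Here $I_x$ is the prescribed half of $\lambda_j$ when $x\in G_j$. Each remaining $I_x$ is summed over all dyadic intervals of its prescribed length. A dyadic interval is determined by either of its halves, so (5) gives the second bound in (10).

For each $j$ with $G_j\subset A'$, add to our list of functions the constant function $1$ of $\lambda_j$. Its norm is $2^{k_j/2}$. By property 3, every other $G_j$ meets at least two parts. Thus each variable $\lambda_j$ now occurs in at least two functions.

It follows that the sum over $\lambda$ of the product of these functions is at most the product of their $\ell^2$ norms. To see this, sum out one variable at a time, using Cauchy–Schwarz and $\|\cdot\|_{\ell^\infty}\le\|\cdot\|_{\ell^2}$. (This is a simple case of the generalised Hölder inequality; see [9].)

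Finally we collect the powers of $2^{k_j}$. If $G_j\subset A'$, we get at most $2^{k_j/2-2Hk_j}=2^{-\varepsilon k_j}$. Otherwise at least two parts each contribute at most $2^{-\varepsilon k_j/2}$, since $H\ge\varepsilon/2$. This proves (9). ∎

*Proof of Proposition 6.* A *block series* is a series $\sum_\nu a_\nu P_\nu$ of blocks of a fixed degree, with finite total cost $\sum_\nu|a_\nu|\operatorname{cost}(P_\nu)$. It converges absolutely in every $L^p$ by Lemma 7. Call it *proper* if each of its blocks has $m\ge1$. We use two operations.

*Products.* The product of two blocks is a block whose cost is the product of their costs. So a product of block series is a block series. It is proper if one of the factors is.

*Rescaling.* For $J\in\mathcal D_k$, let $P[J]$ be obtained from $P$ by applying the increasing affine bijection $[0,1]\to J$ to all intervals. This is a block with scales $k_j+k$, so its cost is no larger than that of $P$.

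If $m\ge1$, the index sets for different $J$ are disjoint, because $\lambda_1\subset J$. Hence $\sum_{J\in\mathcal D_k}P[J]$ is a single block, and
$$\operatorname{cost}\Big(\sum_{J\in\mathcal D_k}P[J]\Big)\le2^{-\varepsilon k}\operatorname{cost}(P).\tag{11}$$
By self-similarity and stationarity of increments, a block expansion $X^w=\sum a_\nu P_\nu$ of degree $|w|$ implies $X^w_J=\sum a_\nu P_\nu[J]$.

Call a word *short* if it is of the form $\alpha$ or $\alpha\alpha$. For a short word, $X^w$ is $B^\alpha_1$ or $\frac12(B_1^\alpha)^2$, which is a multiple of a block with $m=0$. We show by induction on $|w|$ that, for every other nonempty word, $X^w$ is a proper block series of degree $|w|$.

Iterating Chen's identity gives, with $u$ and $v$ nonempty,
$$X^w=\sum_{k=0}^{K-1}\ \sum_{w=uv}\ \sum_{J\in\mathcal D_k}X^u_{J^-}X^v_{J^+}+\sum_{J\in\mathcal D_K}X^w_J.\tag{12}$$
By (4), the last sum has $L^2$ norm at most
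$$2^{K(1-|w|H)}|EX^w|+C\,2^{K(1/2-|w|H)}.$$
The second term tends to zero because $|w|\ge2$. The first tends to zero if $|w|\ge4$. If $|w|\le3$ and $w$ is not short, some letter occurs an odd number of times, so $EX^w=0$. We may therefore let $K\to\infty$ in (12).

Fix a splitting $w=uv$.

- If $u$ and $v$ are both short, then $\sum_{J\in\mathcal D_k}X^u_{J^-}X^v_{J^+}$ is a fixed multiple of a block with the single scale $k$ and $G_1=\{1,\dots,|w|\}$. Property 3 holds because $w$ is not short.
- Otherwise $X^u_{[0,1/2]}X^v_{[1/2,1]}$ is a proper block series by the induction hypothesis, and (11) applies to each of its blocks.

In both cases $\sum_{J\in\mathcal D_k}X^u_{J^-}X^v_{J^+}$ is a proper block series of total cost at most $C2^{-\varepsilon k}$. Summing over $k$ completes the induction. Lemma 7 now gives the proposition for every $X^w$.

It remains to treat the time integrals. Telescoping left Riemann sums gives
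$$\int_0^1B^\alpha_s\,ds=\sum_{k\ge0}2^{-k-1}\sum_{J\in\mathcal D_k}B^\alpha_{J^-}.$$
Each $e^\alpha_I$ is $|I|^H$-regular, so the regularity constants in this series are summable. ∎

## 4. Proof of Theorem 1

By Proposition 6 and the triangle inequality, it suffices to treat $Z=\mathrm I_q(f)$, where $1\le q\le\ell$ and $f$ is $1$-regular, with constants independent of $f$. Fix a representation of $f$ satisfying (8). Write
$$Z_i=Z_{n,i},\qquad\eta=n^{-H},\qquad S(F)=\sum_iF_iZ_i.$$

### 4.1 A self-improving bound for $q\ge2$

Put $|F|_k=(\sum_i[F_i]^2_{k,2p})^{1/2}$. With $n,p,f$ fixed, let $M_k$ be the least number $M\ge1$ such that
$$\|S(F)\|_p\le M|F|_k\qquad\text{for all }F\in(\mathbb G^k)^n.$$
Hölder's inequality and Cauchy–Schwarz give $M_k\le M_0\le C\sqrt n$.

**Lemma 8.** *Let $q\ge2$ and $k\ge0$. For $F\in(\mathbb G^{k+q})^n$,*
$$\|S(F)\|_p\le C|F|_0+C\big(n^{-\varepsilon}M_k^q\big)^{1/(q+1)}|F|_{k+q}.$$

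*Proof.* Normalise $|F|_{k+q}=1$. Put $S=S(F)$, $M=M_k$, $a_i=[F_i]_{k+q,2p}$ and $b_i=\|F_i\|_{2p}$. By (6),
$$E[S^p]=\sum_i\sum_\lambda c_\lambda\,E\Big[D^q(F_iS^{p-1})[U_ie_{\lambda,1},\dots,U_ie_{\lambda,q}]\Big].\tag{13}$$

For fixed $i,\lambda$ and a set $Q\subset\{1,\dots,q\}$, let $D_Q$ denote differentiation in the directions $U_ie_{\lambda,x}$, $x\in Q$. Each such direction is $n^H$ times the indicator of an interval of length $|I_{\lambda,x}|/n$. Therefore, for every $j$,
$$[D_QF_j]_{k,2p}\le a_j\,\omega_Q,\qquad\omega_Q:=\prod_{x\in Q}\eta\,|I_{\lambda,x}|^{2H}.\tag{14}$$

Expand (13) by the Leibniz rule. Each of the $q$ derivatives falls on $F_i$ or on one of the $p-1$ copies of $S=\sum_jF_jZ_j$. Within a copy, it falls on $F_j$ or on $Z_j$. Fix one of these $(2p-1)^q$ assignments.

Let $A$ be the set of derivatives that fall on weights, including $F_i$. Call a differentiated copy of $S$ *global* if all its derivatives fall on $F_j$, and *local* otherwise. Let $u$ and $v$ be the numbers of global and local copies. Then $u+v\le\min(q,p-1)$.

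A global copy is itself a weighted sum. By (14) and the definition of $M$,
$$\Big\|\sum_j(D_QF_j)Z_j\Big\|_p\le M\omega_Q.\tag{15}$$

For a local copy, let $Q'\ne\emptyset$ be the set of derivatives on $Z_j$, and put $r=|Q'|$. Hölder's inequality and the equivalence of norms on a chaos give
$$\Big\|\sum_j(D_QF_j)(D_{Q'}Z_j)\Big\|_p\le C\omega_Q\sum_ja_j\Big\|\psi^{r}_{ij}\Big(\bigotimes_{x\in Q'}e_{\lambda,x}\Big)\Big\|_2.\tag{16}$$
Here $\psi^r_{ij}:\mathcal H^{\otimes r}\to L^2(\Omega)$ is the operator $g\mapsto\langle D^rZ_j,U_i^{\otimes r}g\rangle$. The Malliavin derivative $D^rZ_j$ takes values in the range of $U_j^{\otimes r}$, so
$$\|\psi^r_{ij}\|^2_{HS}=E\|(U_i^*)^{\otimes r}D^rZ_j\|^2\le C\rho(i-j)^2.\tag{17}$$

Apply Hölder's inequality, with exponent $p$ for each of the $p$ factors in the expectation, and use (14)–(16). Fix $i$ and the summation indices $j_1,\dots,j_v$ of the local copies. The product of the $L^2$ norms coming from (16) equals
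$$\Big\|\psi\Big(\bigotimes_{x\notin A}e_{\lambda,x}\Big)\Big\|,$$
where $\psi$ is the tensor product of the $v$ operators, up to a permutation of its arguments. By (17), $\|\psi\|_{HS}\le C\prod_l\rho(i-j_l)$.

We can now sum over $\lambda$ by (8). The contribution of our assignment to (13) is at most
$$C\|S\|_p^{p-1-u-v}\,M^u\,\eta^{|A|}\sum_ia_i\,(\rho*a)_i^{\,v},\tag{18}$$
where $(\rho*a)_i=\sum_j\rho(i-j)a_j$. For $v\ge1$, the bounds $\|\rho*a\|_{\ell^\infty}\le\|\rho*a\|_{\ell^2}\le\bar\rho\|a\|_{\ell^2}$ give
$$\sum_ia_i(\rho*a)_i^{\,v}\le\bar\rho^{\,v}\|a\|_{\ell^2}^{v+1}.$$

There are three cases.

- **$A=\emptyset$.** Then $u=0$ and $v\ge1$. No weight is differentiated, so $a$ may be replaced by $b$ in (18). The contribution is at most $C\|S\|_p^{p-1-v}|F|_0^{v+1}$.
- **$A\ne\emptyset$ and $v\ge1$.** The sum in (18) is at most $C$, and $\eta^{|A|}\le n^{-H}\le n^{-\varepsilon}$.
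- **$v=0$.** Then $|A|=q\ge2$, and $\eta^q\sum_ia_i\le n^{1/2-2H}=n^{-\varepsilon}$.

Put $m=u+v$ and recall that $M\ge1$. We have shown that
$$\|S\|_p^p\le C\sum_{m=0}^{\min(q,p-1)}\|S\|_p^{p-1-m}\big(|F|_0^{m+1}+n^{-\varepsilon}M^m\big).$$
Comparing the left side with the largest summand gives
$$\|S\|_p\le C|F|_0+C\max_{0\le m\le q}(n^{-\varepsilon}M^m)^{1/(m+1)}.$$
The quantity being maximised equals $M(n^{-\varepsilon}/M)^{1/(m+1)}$, which is nondecreasing in $m$. So the maximum is attained at $m=q$. ∎

### 4.2 Proof of part (a)

Put $y_j=n^\varepsilon M_{jq}$. Since $|F|_0\le|F|_{k+q}$, Lemma 8 yields
$$y_0\le Cn^{2H},\qquad y_{j+1}\le C\max\big(n^\varepsilon,\ y_j^{q/(q+1)}\big).$$
Hence $y_j\le C_j\max\big(n^\varepsilon,\ n^{2H(q/(q+1))^j}\big)$.

Take $j=k_0/\ell-1$. As $q\le\ell$, the definition of $k_0$ gives $2H(q/(q+1))^j\le\varepsilon$. So $M_{jq}\le C$, uniformly in $n$ and $f$.

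Apply Lemma 8 once more, with $k=jq$. Since $(j+1)q\le k_0$ and $n^{-\varepsilon/(q+1)}\le n^{-\varepsilon/(\ell+1)}$, part (a) follows.

### 4.3 Proof of part (b)

Only $q=1$ remains. Put $f_i=U_if$. By (7) and (6),
$$E[S^p]=\sum_\pi\sum_{i_1,\dots,i_p}\prod_{\{x,y\}\in\pi}\langle f_{i_x},f_{i_y}\rangle\ E\Big[D^{p-2|\pi|}(F_{i_1}\cdots F_{i_p})[f_{i_x}:x\text{ unpaired}]\Big].$$
By (8), $\sum_\lambda|c_\lambda||I_{\lambda,1}|^{2H}\le1$. The Leibniz rule and Hölder's inequality therefore bound the last expectation by $C\eta^{p-2|\pi|}a_{i_1}\cdots a_{i_p}$. Also $|\langle f_i,f_j\rangle|\le\rho(i-j)$. Hence
$$E[S^p]\le C\sum_{l=0}^{p/2}\big(\bar\rho\|a\|_{\ell^2}^2\big)^l\big(\eta\|a\|_{\ell^1}\big)^{p-2l}.$$
This proves (b). ∎

## 5. Proof of Theorem 2

**Tightness.** Theorem 1(a) gives $\|S^n_t-S^n_s\|_p\le C_p|t-s|^{1/2}$ for grid points $s,t$. By linear interpolation the same bound holds for all $s,t$. Kolmogorov's criterion then bounds every moment of the $\theta'$-Hölder norm, uniformly in $n$, for each $\theta'<1/2$. Taking $\theta'>\theta$ gives tightness in $C^{0,\theta}$.

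It remains to prove stable convergence of the finite-dimensional distributions. Replacing $t$ by $\lfloor nt\rfloor/n$ changes $S^n_t$ by $O(n^{-1/2})$ in $L^2$, so we may ignore the interpolation.

**Unweighted sums.** We use the theorem of Nualart–Peccati and Peccati–Tudor [17, Theorems 5.2.7 and 6.2.3]. It says that a sequence of vectors of multiple integrals of fixed orders converges in law to a Gaussian vector under two conditions:

- the covariance matrices converge;
- for each symmetric kernel $g_n$ of order $q$, the contractions $g_n\otimes_sg_n$, $1\le s<q$, tend to zero.

Each chaos component of $W^{n,a}_t=n^{-1/2}\sum_{i\le nt}Z^a_{n,i}$ has a kernel $g_n=n^{-1/2}\sum_{i\le nt}f_i$. Here $f_i=U_i^{\otimes q}f$, $f$ is symmetric and $q\ge2$. The covariances converge by stationarity and (4).

The tensor $f_i\otimes_sf_j$ has norm at most $\rho(i-j)\|f\|^2$. It lies in the range of $U_i\otimes\mathrm{id}\otimes U_j$, where $U_i$ acts on the first factor and $U_j$ on the last. Since $\|T\otimes\mathrm{id}\otimes T\|\le\bar\rho$,
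$$\|g_n\otimes_sg_n\|^2\le\bar\rho^2n^{-2}\sum_{i,j}\rho(i-j)^2\|f\|^4=O(1/n).$$

Apply the theorem to these components together with finitely many values of $B$, which are orthogonal to them. The finite-dimensional distributions of $(B,W^n)$ converge to those of $(B,W)$. Bounded continuous cylindrical functionals are dense in $L^1$, so the convergence of $W^n$ is stable.

**General weights.** By uniform integrability, $F^a_{n,\lceil n\cdot\rceil}\to F^a$ in $L^4((0,1]\times\Omega)$. Given $\delta>0$, choose step processes
$$G^a_t=\sum_lG^{a,l}\,1_{(s_{l-1},s_l]}(t)\qquad\text{with}\qquad\|F^a-G^a\|_{L^4((0,1]\times\Omega)}\le\delta,$$
where each $G^{a,l}$ is a $C_b^\infty$ function of finitely many increments of $B$. By Lemma 5(a), all the norms $[G^{a,l}]_{k,p}$ are finite.

Let $\tilde S^n$ be the sum with weights $G^a_{t_i}$. By the previous step, its finite-dimensional distributions converge stably to those of $\sum_a\int G^a\,dW^a$. Theorem 1(a) with $p=2$ gives
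$$\limsup_n\|S^n_t-\tilde S^n_t\|_2\le C\sum_a\limsup_n\Big(\frac1n\sum_i\|F^a_{n,i}-G^a_{t_i}\|_4^2\Big)^{1/2}\le C\delta.$$
The second term of that theorem disappears in the limit because of the factor $n^{-\varepsilon/(\ell+1)}$. Also $\|\int_0^t(F^a-G^a)\,dW^a\|_2\le C\delta$. Letting $\delta\to0$ completes the proof. ∎

## 6. Proof of Theorem 3

Fix $\gamma\in(1/4,H)$. Let $\|\mathbf x\|_I$ be the homogeneous $1/\gamma$-variation norm of a rough path $\mathbf x$ on $I$. We use the following published facts.

**(R1)** [11, Chapters 9 and 15]. The $\gamma$-Hölder rough path norm of $\mathbf B$ is in $L^{\infty-}$. For a continuous path $g$ of bounded variation, $(B,g)$ has a canonical lift $\mathbf x$ with $\|\mathbf x\|_I\le C(\|\mathbf B\|_I+\|g\|_{1\text{-var};I})$. For $h\in\mathcal E$, almost surely $\mathbf B(\omega+\hat h)$ is the translate of $\mathbf B(\omega)$ by $\hat h$.

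**(R2)** [11, Chapters 10 and 11]. An equation $dy=V(y)\,d\mathbf x$ with $V\in C_b^\infty$ generates a flow of smooth diffeomorphisms, with these properties.

- The spatial derivatives of the flow solve the formally differentiated equations.
- Each derivative of positive order of the flow, and of its inverse, is bounded in terms of $V$ and an upper bound for $\|\mathbf x\|$.
- Increments of solutions are bounded by a polynomial in $\|V\|_{C_b^4}\|\mathbf x\|$.
- The third-order Euler expansion over $I$ has error at most $C\|\mathbf x\|_I^4$, uniformly in the starting point.

**(R3)** [4]. Let $N$ be the least number of intervals in a partition of $[0,1]$ such that $\|\mathbf B\|_I\le1$ on each of them. Then $Ee^{cN}<\infty$ for all $c$.

Take $h_1,\dots,h_r\in\mathcal E$ with $\|\hat h_j\|_{1\text{-var}}\le1$. Let $\mathbf x$ be the lift of $(t,B,\hat h_1,\dots,\hat h_r)$. Choose $\chi\in C_b^\infty(\mathbb R)$ equal to the identity on $[-2,2]$. For $s\in[-1,1]^r$, translating $B$ by $\sum_js_j\hat h_j$ turns (2) into
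$$dY=V_0(Y)\,dt+\sum_\alpha V_\alpha(Y)\Big(d\mathbf B^\alpha+\sum_j\chi(s_j)\,d\hat h^\alpha_j\Big),\qquad ds=0.$$
This is an equation for $(Y,s)$ driven by $\mathbf x$. Its vector fields are in $C_b^\infty$ and do not depend on the $h_j$.

**Elementary processes.** By (R1)–(R3), the flow of this equation up to time $t$ is a composition of at most $N$ diffeomorphisms. For each of them, the displacement, the derivatives and the derivatives of the inverse have deterministic bounds.

Suppose a map has $j$th derivative bounded by $\Lambda^j$ for $1\le j\le m$. By the chain rule, following it by one of these diffeomorphisms, or by an inverse, replaces $\Lambda$ by at most $C_m\Lambda$. Therefore:
$$\text{the derivatives of orders }1,\dots,m\text{ of the flow and of its inverse are at most }C^N,\tag{19}$$
with $C$ depending on $m$, uniformly in time and space. Also $|Y_t-x|\le CN$.

Call a process *good* if it is smooth in $(x,s)$ and the following holds. For the process and for each of its $(x,s)$-derivatives, the supremum over $t\le1$, $|x|\le R$, $s\in[-1,1]^r$ is bounded in every $L^p$, uniformly in the choice of the $h_j$. By (19) and (R3), the processes $Y$, $J$ and $J^{-1}$ are good. Hence so are all elementary processes.

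**Iterated integrals.** We show that these are good by induction on their length. Let $z$ collect the $(x,s)$-derivatives, up to order $m$, of $s,Y,J,J^{-1}$ and of the inner integrals. Then $z$ solves an equation driven by $\mathbf x$ whose coefficients, with all their derivatives, grow at most polynomially. The derivatives up to order $m$ of the next integral have the form $\int g(z)\,d\mathbf x$, with $g$ of the same type.

Cut off these coefficients outside a ball of radius $1+\sup|z|$. Then (R2) justifies the differentiation. It also bounds the new integrals by a polynomial in $\sup|z|$ and $\|\mathbf x\|_{[0,1]}$. Both quantities are bounded in every $L^p$, so the next integral is good.

**Conclusion.** By Taylor's formula, the map
$$s\mapsto\partial_x^\mu F_t(x)\Big(\cdot+\sum_js_j\hat h_j\Big)$$
is smooth near $0$ with values in every $L^p$. By translation it is smooth everywhere. So $\partial_x^\mu F_t(x)\in\mathbb G^k$ for all $k$, and
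$$\big\|D^r\partial_x^\mu F_t(x)[h_1,\dots,h_r]\big\|_p\le C$$
uniformly in $t$, in $|x|\le R$ and in the $h_j$. By Lemma 5(a) we may take $h_j=e^{\alpha_j}_{I_j}/(3|I_j|^{2H})$. ∎

## 7. Proof of Theorem 4

We pull the scheme back by the exact flow, as in the classical method of variation of constants. The result is a difference equation with a small driver. We solve it with a discrete sewing argument in the manner of Davie [7]; compare the nonlinear Young equations of [5].

**Lemma 9.** *Let $\sigma\in(1/2,1]$, $L=3/(1-(2/3)^{2\sigma-1})$ and $0<\delta\le1/L$. Let $O$ be the open unit ball around $x_0$. Suppose that $\xi_0=x_0$ and*
$$\xi_i=\xi_{i-1}+a_i(\xi_{i-1})+r_i,\qquad|r_i|\le\delta^2/n,\qquad1\le i\le n.$$
*Put $A_{ij}=\sum_{i<l\le j}a_l$ and $\tau_{ij}=(j-i)/n$. Suppose that the supremum norm and the Lipschitz constant of $A_{ij}$ on $O$ are at most $\delta\tau_{ij}^\sigma$. Then for all $j$,*
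$$|\xi_j-x_0|\le3\delta,\qquad|\xi_j-x_0-A_{0j}(x_0)|\le(L+1)\delta^2.$$

*Proof.* Let $j^*$ be the first index with $\xi_{j^*}\notin O$, or $j^*=n$ if there is none. For $i<j\le j^*$ put
$$Q_{ij}=\xi_j-\xi_i-A_{ij}(\xi_i)-\sum_{i<l\le j}r_l.$$
We prove $|Q_{ij}|\le L\delta^2\tau_{ij}^{2\sigma}$ by induction on $j-i$. Note that this bound implies $|\xi_j-\xi_i|\le3\delta\tau_{ij}^\sigma$.

If $j-i=1$, then $Q_{ij}=0$. Otherwise choose $l$ with $i<l<j$ and $\tau_{il},\tau_{lj}\le\frac23\tau_{ij}$. Then $\xi_i,\xi_l\in O$, and
$$Q_{ij}=Q_{il}+Q_{lj}+A_{lj}(\xi_l)-A_{lj}(\xi_i).$$
By the induction hypothesis,
$$|Q_{ij}|\le\big(L(2/3)^{2\sigma-1}+3\big)\delta^2\tau_{ij}^{2\sigma}=L\delta^2\tau_{ij}^{2\sigma}.$$
In particular $|\xi_{j^*}-x_0|\le3\delta<1$. So the sequence never leaves $O$, and both claims follow by taking $i=0$. ∎

Fix $0<\kappa<\varepsilon/4$ and put $\gamma=H-\kappa>1/4$. Below, $K\ge1$ denotes a random variable that may depend on $n$ and may change from line to line, but is bounded in every $L^p$ uniformly in $n$.

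**Step 1: the local error.** Let $\Phi_{s,t}=\Phi_t\circ\Phi_s^{-1}$, and put
$$\Delta_i(y)=\Psi_n(y,B_{t_i}-B_{t_{i-1}})-\Phi_{t_{i-1},t_i}(y).$$
Apply the third-order Euler expansion of (R2) to the driver $(t,B)$, writing $0$ for the letter of time. Its error is at most $Kn^{-4\gamma}$.

The iterated integral of a word $u0v$ over $[s,t]$ is $\int_s^tX^u_{[s,r]}X^v_{[r,t]}\,dr$. So the word $00$, and the words of length three containing $0$, contribute at most $Kn^{-1-2\gamma}\le Kn^{-4\gamma}$. Comparing with (3), we obtain, uniformly in $i$ and $y$,
$$\Delta_i(y)=n^{-2H}V_{\alpha\beta}(y)Z^{\alpha\beta}_{n,i}+\sum_\nu n^{-b_\nu}g_\nu(y)\tilde Z^\nu_{n,i}+O(Kn^{-4\gamma}),\qquad|\Delta_i(y)|\le Kn^{-2\gamma}.\tag{20}$$
The sum over $\nu$ is finite, $g_\nu\in C_b^\infty$, and $b_\nu\in\{3H,1+H\}$, so $b_\nu\ge3H$. Each $\tilde Z^\nu$ is a third-order iterated integral, a product of three components of $B_1$, a component of $B_1$, or a component of $\int_0^1B_s\,ds$. All of these are centred elements of $\mathcal Z_3$.

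**Step 2: pulling back.** Put $\xi_i=\Phi_{t_i}^{-1}(Y^n_i)$. Then
$$\xi_i=\Phi_{t_i}^{-1}\Big(\Phi_{t_i}(\xi_{i-1})+\Delta_i(\Phi_{t_{i-1}}(\xi_{i-1}))\Big).$$
By (19), the first and second derivatives of $\Phi_t$ and $\Phi_t^{-1}$ are bounded by $K$. Taylor's formula and (20) give
$$\xi_i=\xi_{i-1}+a_i'(\xi_{i-1})+a_i''(\xi_{i-1})+r_i,\qquad|r_i|\le Kn^{-4\gamma}=Kn^{-1-2\varepsilon+4\kappa},$$
where
$$\begin{aligned}a'_i(x)&=n^{-2H}J_{t_i}(x)^{-1}V_{\alpha\beta}(\Phi_{t_{i-1}}(x))\,Z^{\alpha\beta}_{n,i},\\a''_i(x)&=\sum_\nu n^{-b_\nu}J_{t_i}(x)^{-1}g_\nu(\Phi_{t_{i-1}}(x))\,\tilde Z^\nu_{n,i}.\end{aligned}$$

**Step 3: the size of the driver.** Let $A'_{ij}$ and $A''_{ij}$ be the sums of $a'_l$ and $a''_l$ over $i<l\le j$. By Theorem 3 and the Leibniz rule, their weights and the $x$-derivatives of these weights have bounded norms $[\cdot]_{k,p}$, uniformly in $x\in O$.

Apply Theorem 1(a) to $A'$ and Theorem 1(b) to $A''$, and likewise to their $x$-derivatives. Integrate over $x\in O$ and use the Sobolev embedding $W^{2,p}(O)\subset C^1(\bar O)$ for $p>d'$. This gives
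$$\big\|\,\|A'_{ij}\|_{C^1(\bar O)}\big\|_p\le Cn^{-\varepsilon}\tau_{ij}^{1/2},$$
$$\big\|\,\|A''_{ij}\|_{C^1(\bar O)}\big\|_p\le Cn^{-3H}\big(\sqrt{n\tau_{ij}}+n^{1-H}\tau_{ij}\big)\le Cn^{-2\varepsilon}\tau_{ij}^{1/2}.$$

There are at most $n^2$ pairs $i<j$, and $p$ can be arbitrarily large. So, simultaneously for all pairs,
$$\|A'_{ij}\|_{C^1(\bar O)}\le Kn^{-\varepsilon+\kappa}\tau_{ij}^{1/2},\qquad\|A''_{ij}\|_{C^1(\bar O)}\le Kn^{-2\varepsilon+\kappa}\tau_{ij}^{1/2}.\tag{21}$$
Since $\tau_{ij}\ge1/n$, we have $\tau_{ij}^{1/2}\le n^\kappa\tau_{ij}^{1/2+\kappa}$. Lemma 9 therefore applies on the event $\{\delta\le1/L\}$, with
$$a_i=a_i'+a_i'',\qquad\sigma=\tfrac12+\kappa,\qquad\delta=Kn^{-\varepsilon+2\kappa}.$$

**Step 4: conclusion.** The remainder in Theorem 4 is
$$\begin{aligned}R^n_j={}&\big[\Phi_{t_j}(\xi_j)-\Phi_{t_j}(x_0)-J_{t_j}(\xi_j-x_0)\big]\\&+J_{t_j}\big[\xi_j-x_0-A_{0j}(x_0)\big]+J_{t_j}A''_{0j}(x_0).\end{aligned}$$
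On $\{\delta\le1/L\}$, Lemma 9 and (21) bound each of the three terms by $Kn^{-2\varepsilon+4\kappa}$.

By Markov's inequality, the complementary event has probability $O(n^{-m})$ for every $m$. Moreover (3) implies $|\Psi_n(y,z)-y|\le C(1+|z|^4)$, which gives the crude bound $\|\max_j|R^n_j|\|_{2p}\le Cn$. By Cauchy–Schwarz, the complementary event is negligible. Hence
$$\big\|\max_j|R_j^n|\big\|_p\le Cn^{-2\varepsilon+4\kappa}.$$
As $\kappa$ is arbitrarily small, this is the stated bound on the remainder.

Finally, $n^\varepsilon A'_{0j}(x_0)=S^n_{t_j}$, where $S^n$ is the process of Theorem 2 with integrators $Z^{\alpha\beta}$ and weights $J_{t_i}^{-1}V_{\alpha\beta}(Y_{t_{i-1}})$. These weights satisfy the hypotheses of Theorem 2, by Theorem 3 and the continuity of $Y$ and $J^{-1}$. We have
$$n^\varepsilon(Y^n_j-Y_{t_j})=J_{t_j}S^n_{t_j}+n^\varepsilon R^n_j,$$
and the last term tends to zero in every $L^p$, uniformly in $j$. The moment bound in Theorem 2 gives the rate $n^{-\varepsilon}$. Stable convergence of $S^n$ gives its joint convergence with the continuous process $J$, and hence the stated limit. ∎
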